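\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\ru}{\mathcal{R}_U}
\newcommand{\rv}{\mathcal{R}_V}
\newcommand{\CFK}{\mathit{CFK}}
\newcommand{\HFhat}{\widehat{\mathit{HF}}}
\newcommand{\Chatz}{\widehat{\mathcal{C}}_{\mathbb{Z}}}
\newcommand{\Cz}{\mathcal{C}_{\mathbb{Z}}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ord}{ord}

\title{Homology concordance homomorphisms via duality}
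\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Dai, Hom, Stoffregen, and Truong
which produces infinitely many independent $\Z$-valued homomorphisms on the
homology concordance group modulo knots in $S^3$. Each homomorphism is
obtained as the order of vanishing of a rational function attached to the knot
Floer complex. The existence and multiplicativity of this function follow from
duality of finite-dimensional vector spaces, with no classification of
complexes up to local equivalence.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Knot Floer homology \cite{OSknots,Rasmussen} has been an effective tool for
comparing knots in homology spheres with knots in $S^3$. Two knots in integer
homology spheres are \emph{homology concordant} if they cobound a smooth
annulus in a homology cobordism. Under connected sum, the classes of those
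$(Y,K)$ for which $Y$ bounds a homology ball form a group $\Chatz$, and the
knots in $S^3$ form a subgroup $\Cz$. Levine \cite{Levine} proved that
$\Chatz/\Cz$ is nontrivial. Hom, Levine, and Lidman \cite{HLL} showed that it
is infinitely generated, and Zhou \cite{Zhou} found a $\Z^\infty$-subgroup.

The purpose of this paper is to give a simpler proof of the following result
of Dai, Hom, Stoffregen, and Truong. Put
\[
D=\{(i,j)\in\Z\times\Z \mid j>0,\text{ or } j=0 \text{ and } i>0\}.
\]

\begin{theorem}[{\cite[Theorem 1.1]{DHST}}]\label{thm:main}
There are homomorphisms $\varphi_{i,j}\colon\Chatz\to\Z$, indexed by
$(i,j)\in D$, with the following properties.
\begin{enumerate}
\item If $j\neq0$, then $\varphi_{i,j}$ vanishes on $\Cz$, and so descends to
$\Chatz/\Cz$.
\item On knots in $S^3$, the invariant $\varphi_{i,0}$ equals the invariant
$\varphi_i$ of \cite{DHSTmore}.
\item The map
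$\bigoplus_{n>1}\varphi_{n,n-1}\colon\Chatz/\Cz\to\bigoplus_{n>1}\Z$ is
surjective.
\end{enumerate}
\end{theorem}

Since a surjection onto a free abelian group splits, this implies:

\begin{corollary}[\cite{DHST}]
There is a direct summand of $\Chatz/\Cz$ isomorphic to $\Z^\infty$.
\end{corollary}

Our invariants are defined and additive for knots in arbitrary integer
homology spheres, and they coincide with those of \cite{DHST}; see
Remark~\ref{rem:same}.

\subsection{Comparison with earlier work}
The proof in \cite{DHST}, like its predecessor in \cite{DHSTmore}, has two long
steps. The first shows that every complex is locally equivalent to a unique
\emph{standard complex}, a zigzag of arrows labeled by monomials; one defines
$\varphi_{i,j}$ as a signed count of the arrows labeled $U^iV^j$. The second
proves that this count is additive, by constructing shift endomorphisms of the
local equivalence group. Over $\F[U,V]/(UV)$ there are now other routes to the
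first step, including the structure theorems of Hanselman \cite{Hanselman} and
Popovi\'c \cite{Popovic} and a recent short proof of Lipshitz \cite{Lipshitz}.

We omit both steps. The idea is to multiply each arrow labeled $U^iV^j$ by an
indeterminate $t$. In a standard complex this can be undone by rescaling the
generators, and the scale factors at the two ends of the zigzag differ by
$t^{\varphi_{i,j}}$. The two ends generate the two towers in homology, so one
can look for such a ratio in any complex. The pairs of scalars by which maps
between the original and rescaled complexes act on the towers form a subspace
$L\subset\F(t)^2$. We show that $L^\perp$ is the image of $L$ under
$t\mapsto t^{-1}$. This forces $L$ to be a line of finite nonzero slope. Slopes
multiply under tensor product, and $\varphi_{i,j}$ is the order of the slope at
$t=0$.

Several ingredients are borrowed. The rings $\ru$ and $\rv$, paired bases, and
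the basis \eqref{eq:square} of a tensor product come from
\cite{DHST,DHSTmore}. Treating a complex over a fiber product of rings as a
pair of complexes is a standard device, also used in \cite{Lipshitz}. Our
weightings were suggested by the shift maps, and Lemma~\ref{lem:relation}(2)
is a linear form of the dichotomy underlying the total orders of \cite{Hom} and
\cite[Section 4.5]{DHST}. We prove all the algebra that we use. The topological
inputs, listed in Section~\ref{sec:background}, are also inputs to \cite{DHST}.
The standard representatives of \cite{DHSTmore} enter only in
Theorem~\ref{thm:main}(2), where they are part of the definition of
$\varphi_i$. We neither use nor reprove the classification
\cite[Theorem 1.3]{DHST}.

\subsection*{Organization}
Section~\ref{sec:background} collects the facts we need from knot Floer
homology. Section~\ref{sec:pairs} introduces knotlike pairs, and
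Section~\ref{sec:homs} constructs the homomorphisms. In
Section~\ref{sec:computations} we evaluate them and finish the proof of
Theorem~\ref{thm:main}.

\section{Background on knot Floer homology}\label{sec:background}

Let $\F=\Z/2\Z$, and grade $\F[U,V]$ by $\gr(U)=(-2,0)$ and $\gr(V)=(0,-2)$. A
knot $K$ in an integer homology sphere $Y$ determines a free, finitely
generated, bigraded complex $\CFK(Y,K)$ over $\F[U,V]$, with differential of
degree $(-1,-1)$. It is well defined up to graded homotopy equivalence. Two
such complexes are \emph{locally equivalent} if there are grading-preserving
chain maps in both directions which induce isomorphisms on homology after $U$
and $V$ are inverted. We use the following facts.

\begin{enumerate}
\item[(K1)] After inverting $U$ and $V$, the homology of $\CFK(Y,K)$ is free of
rank one. Setting $(U,V)$ equal to $(1,0)$ or to $(0,1)$ gives a complex with
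homology $\HFhat(Y)$. See \cite{OSknots} and \cite[Theorem 10.1]{OSprops}.
\item[(K2)] The complex of a connected sum is graded homotopy equivalent to the
tensor product of the complexes of the summands \cite[Theorem 7.1]{OSknots}.
\item[(K3)] Homology concordant knots have locally equivalent complexes. This
follows from work of Zemke \cite{Zemke}; see \cite[Section 4]{HLL}.
\end{enumerate}

We also use Zhou's examples. For $n>1$, let $M_n=S^3_{+1}(T_{2,4n-1})$ and
$Y_n=M_n\#-M_n$, and let $K_n\subset Y_n$ be the core of the surgery in the
first summand. Since $Y_n$ bounds a homology ball, $(Y_n,K_n)$ represents a
class in $\Chatz$.

\begin{enumerate}
\item[(K4)] By \cite[Proposition 7.1]{Zhou}, $\CFK(Y_n,K_n)$ is locally
equivalent to the complex with generators $e_0,e_1,e_2$ in gradings $(0,2)$,
$(2n-1,2n-1)$, $(2,0)$ and differential
\[
\partial e_0=U^nV^{n-1}e_1,\qquad \partial e_1=0,\qquad
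\partial e_2=U^{n-1}V^ne_1.
\]
\end{enumerate}

\section{Knotlike pairs and their properties}\label{sec:pairs}

\subsection{Knotlike pairs}
Let $\ru\subset\F[U^{\pm1},V^{\pm1}]$ be the span of $1$ and the monomials
$U^iV^j$ with $(i,j)\in D$. Define $\rv$ by exchanging $U$ and $V$. We have
$D+D\subset D$ and $\Z\times\Z=D\sqcup\{0\}\sqcup-D$. Hence each of $\ru$ and
$\rv$ is a domain containing $\F[U,V]$, taking the constant term is a ring
homomorphism to $\F$, and of any two monomials one divides the other. The
\emph{rank} of a module is its dimension after tensoring with the fraction
field $\F(U,V)$.

\begin{definition}
A \emph{knotlike pair} $C$ consists of free, finitely generated, bigraded
complexes $C_U$ over $\ru$ and $C_V$ over $\rv$, together with an
identification of vector spaces
\[
\widehat C:=C_U\otimes_{\ru}\F=C_V\otimes_{\rv}\F .
\]
Both complexes are required to have differential of degree $(-1,-1)$ and
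homology of rank one. For $a$ in $C_U$ or $C_V$, we call its image
$\hat a\in\widehat C$ the \emph{constant term} of $a$.
\end{definition}

Tensor products $C\otimes C'$ and duals $C^\vee$ are formed separately over the
two rings, and are again knotlike pairs. By (K1), extending scalars from
$\F[U,V]$ to $\ru$ and $\rv$ turns $\CFK(Y,K)$ into a knotlike pair. This
operation respects tensor products.

\begin{lemma}\label{lem:paired}
Each of $C_U$ and $C_V$ has a homogeneous basis $\{x,y_k,z_k\}$ such that
\[
\partial x=0,\qquad\partial y_k=\mu_kz_k,\qquad\partial z_k=0
\]
for some monomials $\mu_k$, possibly equal to $1$.
\end{lemma}

We call this a \emph{paired basis}, with \emph{tower generator} $x$ and with an
\emph{arrow} from $y_k$ to $z_k$ \emph{labeled} $\mu_k$.

\begin{proof}
In a homogeneous basis, the nonzero entries of $\partial$ are monomials. If
$\partial\ne0$, choose an entry $\mu$ dividing all the others, say the
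coefficient of $e$ in $\partial y$. Then $e\neq y$, since $\partial$ has odd
degree. Put $\delta=\partial/\mu$ and $z=\delta y$, and let $\lambda$ be the
coefficient functional of $e$. Thus $\delta^2=0$, $\lambda(y)=0$, and
$\lambda(z)=1$. Replace $e$ by $z$, and replace each basis element $b\neq y,e$
by $b+\lambda(\delta b)y$. The result is a homogeneous basis, whose elements
other than $y$ and $z$ span the subcomplex
$\ker\lambda\cap\ker(\lambda\delta)$. We have thus split off an arrow
$\partial y=\mu z$. Repeat until the remaining differential is zero. Since the
homology has rank one, exactly one generator remains.
\end{proof}

In particular, the cycles are spanned by $x$ and the $z_k$, and the homology
modulo torsion is freely generated by $x$.

The dual of a paired basis is paired: its tower generator is $x^*$, and
$\partial z_k^*=\mu_ky_k^*$. Paired bases $\{x,y_k,z_k\}$ and
$\{x',y'_l,z'_l\}$ also give a paired basis of the tensor product. Its tower
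generator is $x\otimes x'$. It has arrows from $y_k\otimes x'$ to
$z_k\otimes x'$ and from $x\otimes y'_l$ to $x\otimes z'_l$, with the original
labels. Finally, take arrows $\partial y=\alpha z$ and $\partial y'=\beta z'$
in the two factors. If $\beta=c\alpha$ for a monomial $c$ of the ring, they
contribute the two arrows
\begin{equation}\label{eq:square}
\partial(y\otimes y')=\alpha\,(z\otimes y'+c\,y\otimes z'),\qquad
\partial(y\otimes z')=\alpha\,(z\otimes z').
\end{equation}
Otherwise $\beta$ divides $\alpha$, and we exchange the roles of the factors.

\subsection{Local equivalence}

\begin{definition}
A \emph{local map} $C\to C'$ of knotlike pairs consists of chain maps
$f_U\colon C_U\to C'_U$ and $f_V\colon C_V\to C'_V$ inducing the same map
$\hat f\colon\widehat C\to\widehat C'$, such that $f_V$ induces an isomorphism
on homology modulo torsion. No grading condition is imposed. Two pairs are
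\emph{locally equivalent} if there are local maps in both directions.
\end{definition}

\begin{lemma}\label{lem:local}
Locally equivalent complexes over $\F[U,V]$, with homology of rank one, give
locally equivalent pairs.
\end{lemma}

\begin{proof}
Extend the given maps $f$ and $g$ to $\ru$ and $\rv$. On homology modulo
torsion, $f_V$ and $g_V$ act as multiplication by elements of $\rv$. These
elements are nonzero, since the maps are isomorphisms on homology over
$\F(U,V)$. Their product has degree $(0,0)$, so it equals $1$.
\end{proof}

\subsection{Tower coefficients}
Let $\K=\F(t)$. Given a paired basis of $C_U$, put
\[
Z_U(C)=\operatorname{Span}_\K\{\hat x,\hat z_k\}\subset\widehat C\otimes\K,
\]
and let $\ell_U\colon Z_U(C)\to\K$ be the coefficient of $\hat x$. Neither
depends on the basis. Indeed, $Z_U(C)$ is spanned by the constant terms
$\hat a$ of the cycles $a\in C_U$, and $\ell_U(\hat a)$ is the constant term of
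the class of $a$ in $H_*(C_U)/\text{torsion}\cong\ru$. This isomorphism is
unique up to a unit, and a unit has constant term $1$. Define $Z_V(C)$ and
$\ell_V$ in the same way from $C_V$.

\begin{lemma}\label{lem:tower}
The following statements hold, as do their analogues for $V$.
\begin{enumerate}
\item If $w\in Z_U(C)$ and $w'\in Z_U(C')$, then
$w\otimes w'\in Z_U(C\otimes C')$ and
$\ell_U(w\otimes w')=\ell_U(w)\ell_U(w')$.
\item Let $a\in\K$. A functional $\xi$ on $\widehat C\otimes\K$ restricts to
$a\ell_U$ on $Z_U(C)$ if and only if $\xi\in Z_U(C^\vee)$ and $\ell_U(\xi)=a$.
\item If $f\colon C_U\to C'_U$ is a chain map, then
$\hat f\in Z_U(C'\otimes C^\vee)$, and $\ell_U(\hat f)$ is the constant term of
the coefficient of $x'$ in $f(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Use the paired bases just described. For (1), each of $x\otimes z_l'$,
$z_k\otimes x'$, and $z_k\otimes z_l'$ is the target of an arrow. In (2), both
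conditions say that $\xi(\hat x)=a$ and that $\xi(\hat z_k)=0$ for all $k$. For
(3), a chain map is a cycle in $(C'\otimes C^\vee)_U$, whose tower generator is
$x'\otimes x^*$.
\end{proof}

\section{Homomorphisms}\label{sec:homs}

\subsection{Comparing the two towers}

\begin{definition}
For a knotlike pair $C$ and a $\K$-linear automorphism $A$ of
$\widehat C\otimes\K$, define the subspace
\[
\Lambda(C,A)=\{(\ell_U(w),\ell_V(Aw))\mid w\in Z_U(C),\ Aw\in Z_V(C)\}
\subset\K^2.
\]
\end{definition}

Give $\K^2$ the bilinear form $(a,b)\cdot(a',b')=aa'+bb'$. Write $A^\vee$ for
the inverse transpose of $A$, so that $A^\vee\xi=\xi\circ A^{-1}$.

\begin{lemma}\label{lem:relation}
These subspaces have the following properties.
\begin{enumerate}
\item If $(a,b)\in\Lambda(C,A)$ and $(a',b')\in\Lambda(C',A')$, then
$(aa',bb')\in\Lambda(C\otimes C',A\otimes A')$.
\item $\Lambda(C,A)^\perp=\Lambda(C^\vee,A^\vee)$.
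\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from Lemma~\ref{lem:tower}(1). For (2), recall that $\K$ has
characteristic two. Thus $(a,b)$ is orthogonal to $\Lambda(C,A)$ exactly when
the functionals
\[
a\ell_U\ \text{ on }Z_U(C)\qquad\text{and}\qquad
b\,\ell_V\circ A\ \text{ on }A^{-1}Z_V(C)
\]
agree on the intersection of their domains. This holds exactly when they have a
common extension $\xi$ to $\widehat C\otimes\K$. By Lemma~\ref{lem:tower}(2),
$\xi$ is a common extension if and only if
\[
\xi\in Z_U(C^\vee),\quad\ell_U(\xi)=a,\qquad
A^\vee\xi\in Z_V(C^\vee),\quad\ell_V(A^\vee\xi)=b.
\]
The existence of such a $\xi$ is the statement that
$(a,b)\in\Lambda(C^\vee,A^\vee)$.
\end{proof}

\subsection{Weightings}
For the rest of this section, fix $(i,j)\in D$ and put $\mu=U^iV^j$.

\begin{definition}
A \emph{weighting} of $C$ is an automorphism $T$ of $\widehat C\otimes\K$ which,
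for some paired basis of $C_U$, has the form
\[
T\hat x=\hat x,\qquad T\hat y_k=t^{p_k}\hat y_k,\qquad
T\hat z_k=t^{q_k}\hat z_k,
\]
where the \emph{weights} $p_k,q_k\in\Z$ satisfy $q_k-p_k=1$ if $\mu_k=\mu$, and
$q_k-p_k=0$ otherwise.
\end{definition}

Weightings exist by Lemma~\ref{lem:paired}. A weighting $T$ maps $Z_U(C)$ onto
itself and preserves $\ell_U$. Therefore
\begin{equation}\label{eq:absorb}
\Lambda(C,AT)=\Lambda(C,A)\qquad\text{for every automorphism }A.
\end{equation}

\begin{lemma}\label{lem:weighting}
If $T$ and $T'$ are weightings of $C$ and $C'$, then $T^\vee$ is a weighting of
$C^\vee$, and $T\otimes T'$ is a weighting of $C\otimes C'$.
\end{lemma}

\begin{proof}
Dualizing reverses the arrows and negates the weights, which proves the first
claim. For the second, use the paired basis of the tensor product from
Section~\ref{sec:pairs}. Apart from the first arrow in \eqref{eq:square}, each
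arrow is an arrow of one factor tensored with a basis element of the other, and
so satisfies the required condition. For the remaining arrow, let $p,q,p',q'$
be the weights of $y,z,y',z'$. The source has weight $p+p'$. If $c\ne1$, the
constant term of the target is $\hat z\otimes\hat y'$, of weight $q+p'$. If
$c=1$, it is $\hat z\otimes\hat y'+\hat y\otimes\hat z'$. In this case
$\alpha=\beta$, so $q-p=q'-p'$ and both terms have weight $q+p'$. In either case
the weight increases by $q-p$, as required for an arrow labeled $\alpha$.
\end{proof}

\subsection{The slope}
We now come to the main step.

\begin{proposition}\label{prop:line}
If $T$ is a weighting of $C$, then there is a unique $s(C,T)\in\K^\times$ such
that
\[
\Lambda(C\otimes C^\vee,T\otimes1)=\K\cdot(1,s(C,T)).
\]
\end{proposition}

\begin{proof}
Call the left-hand side $L$. Let a bar denote the involution
$t\mapsto t^{-1}$ of $\K$, and let it act through the coefficients on spaces of
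the form $\widehat E\otimes\K$. The subspaces $Z_U,Z_V$, the functionals
$\ell_U,\ell_V$, and the given eigenbasis of $T$ are all defined over $\F$.
Hence $\overline T=T^{-1}$ and
$\overline L=\Lambda(C\otimes C^\vee,T^{-1}\otimes1)$. We now have
\begin{align*}
L^\perp
&=\Lambda(C^\vee\otimes C,\,T^\vee\otimes1)
  &&\text{by Lemma~\ref{lem:relation}(2)}\\
&=\Lambda(C\otimes C^\vee,\,1\otimes T^\vee)
  &&\text{by exchanging the factors}\\
&=\Lambda\bigl(C\otimes C^\vee,\,(T^{-1}\otimes1)(T\otimes T^\vee)\bigr)\\
&=\overline L
  &&\text{by Lemma~\ref{lem:weighting} and \eqref{eq:absorb}.}
\end{align*}
Thus $2-\dim L=\dim L$, so $L$ is a line. A generator $(a,b)$ is orthogonal to
$(\bar a,\bar b)$, which gives $a\bar a=b\bar b$. Since $a$ and $b$ are not
both zero, neither is zero.
\end{proof}

\begin{theorem}\label{thm:slope}
The element $s(C)=s(C,T)$ is independent of $T$ and depends only on the local
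equivalence class of $C$. It satisfies $s(C\otimes C')=s(C)s(C')$.
\end{theorem}

\begin{proof}
Let $T$ and $T'$ be any weightings of $C$ and $C'$. Apply
Lemma~\ref{lem:relation}(1) to $C\otimes C^\vee$ and $C'\otimes(C')^\vee$, and
reorder the factors. This gives
\begin{equation}\label{eq:mult}
s(C\otimes C',T\otimes T')=s(C,T)\,s(C',T').
\end{equation}

Now suppose that $C$ and $C'$ are locally equivalent. Put $E=C'\otimes C^\vee$,
with the weighting $S=T'\otimes T^\vee$. By Lemma~\ref{lem:tower}(3) and
\eqref{eq:absorb}, local maps $C\to C'$ and $C'\to C$ give elements
\[
(a,1)\in\Lambda(E,1)=\Lambda(E,S)\qquad\text{and}\qquad
(a',1)\in\Lambda(E^\vee,1).
\]
These are orthogonal by Lemma~\ref{lem:relation}(2), so $aa'=1$.
Lemma~\ref{lem:relation}(1) then shows that
$(1,1)\in\Lambda(E\otimes E^\vee,S\otimes1)$, that is, $s(E,S)=1$. By
\eqref{eq:mult},
\[
s(C',T')=s(C^\vee,T^\vee)^{-1}.
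\]
This applies in particular to $(C',T')=(C,T)$, so $s(C',T')=s(C,T)$. Taking
$C'=C$ gives independence of the weighting.
\end{proof}

\begin{definition}
Let $\varphi_{i,j}(C)=\ord_{t=0}s(C)\in\Z$. For a knot $K$ in an integer
homology sphere $Y$, let $\varphi_{i,j}(Y,K)$ be the value of $\varphi_{i,j}$ on
the pair associated to $\CFK(Y,K)$.
\end{definition}

\begin{corollary}\label{cor:hom}
The integer $\varphi_{i,j}(Y,K)$ is a homology concordance invariant, and it is
additive under connected sum.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:slope} with Lemma~\ref{lem:local}, (K2), and (K3),
noting that a graded homotopy equivalence is a local equivalence.
\end{proof}

\section{Computations}\label{sec:computations}

\subsection{Counting arrows}

\begin{lemma}\label{lem:vanish}
If some paired basis of $C_U$ has no arrow labeled $U^iV^j$, then
$\varphi_{i,j}(C)=0$. In particular, for each $C$ only finitely many of the
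$\varphi_{i,j}(C)$ are nonzero.
\end{lemma}

\begin{proof}
In this case $T=1$ is a weighting. The identity map of $C$ gives
$(1,1)\in\Lambda(C\otimes C^\vee,1)$, so $s(C)=1$.
\end{proof}

\begin{definition}
A knotlike pair $C$ is \emph{standard} if $\widehat C$ has a basis
$e_0,\dots,e_{2m}$ which lifts both
\begin{enumerate}
\item to a paired basis of $C_U$, with tower generator over $e_{2m}$ and with
arrows joining the lifts of $e_{2k-2}$ and $e_{2k-1}$ for $1\le k\le m$; and
\item to a paired basis of $C_V$, with tower generator over $e_0$ and with
arrows joining the lifts of $e_{2k-1}$ and $e_{2k}$ for $1\le k\le m$.
\end{enumerate}
An arrow is \emph{positive} if it decreases the index, and \emph{negative}
otherwise.
\end{definition}

\begin{proposition}\label{prop:count}
If $C$ is standard, then $\varphi_{i,j}(C)$ is the signed count of the arrows
of $C_U$ labeled $U^iV^j$.
\end{proposition}

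\begin{proof}
Let $h_r$ be the signed count of those arrows of $C_U$ labeled $U^iV^j$ whose
two ends both have index at least $r$. Then $Te_r=t^{h_r}e_r$ defines a
weighting. Since $h_{2k-1}=h_{2k}$, we can write
\[
T=\sum_{k=0}^m t^{h_{2k}}\widehat P_k,
\]
where $P_0$ is the projection of $C_V$ onto its tower generator and $P_k$, for
$k\geq1$, is the projection onto its $k$th arrow. These are chain maps. By
Lemma~\ref{lem:tower}(3), $T$ lies in $Z_V(C\otimes C^\vee)$ with
$\ell_V(T)=t^{h_0}$, while $\id$ lies in $Z_U(C\otimes C^\vee)$ with
$\ell_U(\id)=1$. As $(T\otimes1)(\id)=T$, we conclude that $s(C)=t^{h_0}$.
\end{proof}

\subsection{Knots in $S^3$}
We recall the definition of $\varphi_i$ from \cite[Sections 4, 6, and
7]{DHSTmore}. There one works with complexes $B$ over $\F[U,V]/(UV)$, and local
maps are required to induce isomorphisms on $H_*(B/U)/\text{torsion}$. A
standard complex has generators $e_0,\dots,e_{2m}$. Its differential consists
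of one arrow between $e_{r-1}$ and $e_r$ for each $r$, labeled by a positive
power of $U$ for $r$ odd and of $V$ for $r$ even. By definition,
$\varphi_i(K)$ is the signed count of the arrows labeled $U^i$ in the standard
complex locally equivalent to $\CFK(S^3,K)/(UV)$, with signs as above.

\begin{proposition}\label{prop:sphere}
If $K$ is a knot in $S^3$, then $\varphi_{i,j}(S^3,K)=0$ for $j>0$, and
$\varphi_{i,0}(S^3,K)=\varphi_i(K)$.
\end{proposition}

\begin{proof}
Let $C$ be the pair associated to $\CFK=\CFK(S^3,K)$, and fix a paired basis of
$C_U$. Killing all monomials with positive $V$-exponent defines a ring
homomorphism $\ru\to\F[U]$, which carries $C_U$ to $\CFK/V$. If we then set
$U=1$, the resulting homology has dimension $1+2N$, where $N$ is the number of
arrows whose label has positive $V$-exponent. By (K1) this homology is
$\HFhat(S^3)\cong\F$. Hence $N=0$, and Lemma~\ref{lem:vanish} gives the first
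claim.

For a complex $B$ over $\F[U,V]/(UV)$, put
\[
\mathcal P(B)=\bigl((B/V)\otimes_{\F[U]}\ru,\ (B/U)\otimes_{\F[V]}\rv\bigr).
\]
Since $N=0$, the image of our paired basis in $\CFK/V$ is a paired basis with
the same labels and the same constant terms. Matching the two bases gives an
isomorphism $C_U\cong(\CFK/V)\otimes_{\F[U]}\ru$ which induces the identity on
$\widehat C$. The same argument applies to $C_V$, so
$C\cong\mathcal P(\CFK/(UV))$. The rings $\ru$ and $\rv$ are torsion-free, hence
flat, over $\F[U]$ and $\F[V]$ respectively, so $\mathcal P$ takes local maps
to local maps. It also takes a standard complex to a standard pair with the
same arrows. The second claim now follows from Theorem~\ref{thm:slope} and
Proposition~\ref{prop:count}.
\end{proof}

\begin{remark}\label{rem:same}
Similar reasoning identifies our $\varphi_{i,j}$ with those of \cite{DHST} in
every homology sphere. In the notation of that paper, a knotlike complex $B$
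over $\X$ gives the pair $(B/\mathfrak m_V,B/\mathfrak m_U)$, where we identify
$U_B,W_{B,k}$ with $U,U^kV\in\ru$ and $V_T,W_{T,k}$ with $V,UV^k\in\rv$. This
takes $\CFK_\X(Y,K)$ to our pair, right local maps to local maps, and standard
complexes to standard pairs. Now apply Theorem~\ref{thm:slope} and
Proposition~\ref{prop:count}.
\end{remark}

\subsection{Zhou's examples}

\begin{lemma}\label{lem:zhou}
Let $n>1$. Then $\varphi_{i,j}(Y_n,K_n)$ equals $-1$ if $(i,j)=(n,n-1)$, and
equals $0$ otherwise.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:local} and Theorem~\ref{thm:slope}, we may use the complex in
(K4). Over $\ru$ it has a paired basis with tower generator $e_2+U^{-1}Ve_0$
and arrow $\partial e_0=U^nV^{n-1}e_1$. Over $\rv$ it has a paired basis with
tower generator $e_0+UV^{-1}e_2$ and arrow $\partial e_2=U^{n-1}V^ne_1$. Both
bases lift $e_0,e_1,e_2$, so the pair is standard. Its only arrow over $\ru$ is
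negative and is labeled $U^nV^{n-1}$. Apply Proposition~\ref{prop:count}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The $\varphi_{i,j}$ are homomorphisms by Corollary~\ref{cor:hom}. Parts (1) and
(2) are Proposition~\ref{prop:sphere}. The map in (3) takes values in the
direct sum by Lemma~\ref{lem:vanish}. By Lemma~\ref{lem:zhou} it sends the
classes $-(Y_n,K_n)$ to the standard basis vectors, so it is surjective.
\end{proof}

\end{document}
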